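\documentclass[11pt,a4paper]{amsart}

\usepackage[left=1in,right=1in,top=1in,bottom=1in,foot=0.5in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{cite,url}
\usepackage{hyperref}

\newtheorem{thml}{Theorem}
\newtheorem{mytheorem}{Theorem}[section]
\newtheorem{mylemma}[mytheorem]{Lemma}
\newtheorem{myproposition}[mytheorem]{Proposition}
\newtheorem{myclaim}[mytheorem]{Claim}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\DeclareMathOperator{\rad}{rad}

\newcommand{\defoptproblem}[3]{
 \vspace{1mm}
\noindent\fbox{
 \begin{minipage}{0.96\textwidth}
 #1 \\
 {\bf{Input:}} #2 \\
 {\bf{Output:}} #3
 \end{minipage}
 }
 \vspace{1mm}
}

\begin{document}

\title[The Weighted Center Problem under Nonpositive Curvature]{Beyond Hyperbolicity: The Weighted Center Problem under Nonpositive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

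\begin{abstract}
Given a graph with $n$ vertices, $m$ edges and nonnegative vertex weights $\pi$, the \textsc{Weighted Center} problem asks for a vertex $c$ that minimizes $\max_v \pi(v)d(c,v)$.
On graphs of small Gromov hyperbolicity, an almost central vertex can be found in near-linear time.
We prove that negative curvature is not needed for this.
Under each of three weaker hypotheses, polylogarithmically many breadth-first searches suffice.
First, on every graph of Helly gap $\alpha$ we obtain additive error $5\alpha+1$. The Helly gap is at most twice the hyperbolicity, and it can be zero when the hyperbolicity is $\Omega(\sqrt n)$.
Second, we obtain error $\tO(\kappa)$ on every graph whose metric is within an additive $\kappa$ of a convex metric space, such as a CAT(0) space or a convex body in any norm.
Third, if all radius functions are $G^p$-unimodal, we get within distance $\cO(p^3\log n)$ of a center. An exact center is then found with $\cO(p^3\log^2 n)$ steps of local search, where the previous general bound was $\tO(\sqrt n)$.
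We also find an exact center in $\tO(k^2m^{3/2})$ time on graphs whose balls have Helly number $k$.
All the algorithms are randomized.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\textbf{Problem considered.}
Throughout, $G=(V,E)$ is a connected, undirected and unweighted graph with $n\ge 2$ vertices, $m$ edges and shortest-path metric $d$.
A \emph{profile} is a map $\pi : V \to \mathbb{R}_{\ge 0}$, and its \emph{radius function} is $r_\pi(x)=\max\{\pi(v)d(x,v) : v \in V\}$.

\defoptproblem{\textsc{Weighted Center}}{A graph $G$ and a profile $\pi$ on $G$.}{A vertex at which $r_\pi$ attains its minimum.}

The minimum is the \emph{radius} $\rad_\pi(G)$. The vertices attaining it are the \emph{centers}, and they form the set $C_\pi(G)$.
We define the \emph{error} of a vertex $c$ as the least integer $\eta\ge 0$ such that
\[
 d(c,v)\le \rad_\pi(G)/\pi(v)+\eta \qquad \text{whenever } \pi(v)>0 .
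\]
The centers are the vertices of error $0$, and a vertex at distance $\eta$ from a center has error at most $\eta$.
When $\pi\equiv 1$, the error of $c$ is its eccentricity minus the radius.

\medskip
\noindent
\textbf{Related work.}
One breadth-first search (BFS) per vertex solves the problem in $\cO(nm)$ time.
Under the Hitting Set Conjecture there is no truly subquadratic algorithm, even for sparse graphs and $\pi\equiv1$~\cite{AVW16}.
This raises the question of which geometric properties of $G$ allow us to locate a center quickly.

One answer is negative curvature.
On $\delta$-hyperbolic graphs, Chepoi et al.~\cite{ChDrEsHaVa} find a vertex at distance $\cO(\delta)$ from the centers in linear time, for profiles with values in $\{0,1\}$.
Ducoffe~\cite{Du26} recently extended this to all profiles, with distance $124\delta+21$ and running time $\cO(\delta m\log^2 n)$. From it he derived exact algorithms, parameterized by $\delta$, for several classes.
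That paper is our starting point.
Hyperbolicity excludes large flat regions, however, and most classes of Metric Graph Theory contain such regions.

The basic example is the class of \emph{Helly graphs}, where pairwise intersecting balls always have a common vertex. It has been relaxed in three ways.

The \emph{Helly gap} $\alpha(G)$ is the least integer $\alpha\ge0$ such that any pairwise intersecting balls have a common vertex once their radii are increased by $\alpha$~\cite{DrGu}. Graphs of bounded gap are also called \emph{coarse Helly}~\cite{HellyGroups}.
Every $\delta$-hyperbolic graph has $\alpha(G)\le 2\delta$~\cite{ChEs}, whereas a square king's grid has gap $0$ and hyperbolicity $\Theta(\sqrt n)$.
For bounded gap and $\pi\equiv 1$, the \emph{value} of the radius can be approximated within an additive constant in $\tO(m\sqrt n)$ time\footnote{$\tO(\cdot)$ hides factors that are polylogarithmic in $n$.}~\cite{kHelly}.
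We know of no earlier subquadratic algorithm that finds a \emph{vertex} of bounded error.

We call $G$ \emph{$p$-unimodal} if all its radius functions are $G^p$-unimodal. This means that for every profile $\pi$ and every $u\notin C_\pi(G)$, some vertex $w$ with $d(u,w)\le p$ has $r_\pi(w)<r_\pi(u)$.
An \emph{improvement step} takes $\pi$ and $u$, and returns such a $w$ or reports that there is none.
The $1$-unimodal graphs are the Helly graphs.
Chalopin et al.~\cite{Gp} proved that weakly bridged graphs, graphs with convex balls and bipartite Helly graphs are $2$-unimodal, and that $\delta$-hyperbolic graphs are $(4\delta+1)$-unimodal.
The general method for these graphs is a local search started from the best vertex of a random sample~\cite{Aldous,kHelly,Gp}. It uses $\tO(\sqrt n)$ improvement steps and as many BFS.

Finally, $G$ has \emph{Helly number} at most $k$ if a family of balls has a common vertex whenever every $k$ of its members do.
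For $\pi\equiv1$, the radius of such a graph can be computed in $\cO(km\log^3 n)$ time~\cite{Cert}, which improves on~\cite{kHelly}. These results again concern the value only.

\medskip
\noindent
\textbf{Our contributions.}
Our first result replaces the hyperbolicity by the Helly gap.

\begin{thml}\label{th:gap}
For every graph $G$ and profile $\pi$, one can compute in $\cO(m\log^3 n)$ expected time a vertex whose error is at most $5\alpha(G)+1$ with high probability.
If an integer $\alpha\ge\alpha(G)$ is given, then $\cO(m\log^2 n)$ expected time suffices, and the error is always at most $5\alpha+1$.
\end{thml}

In a hyperbolic graph, a vertex of small error is close to every center (Proposition~\ref{prop:hyp}).
So, apart from its use of randomness, Theorem~\ref{th:gap} contains the $\cO(\delta)$ result of~\cite{Du26}.
Some error is unavoidable, since the conditional lower bound for the exact radius already holds on $2$-hyperbolic graphs~\cite{JGAA}.

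The algorithm draws a random candidate $a$ and finds the vertex $b$ whose distance constraint $a$ violates the most. It then discards the candidates that are too far from $b$, and also those that are too far from $a$.
The first kind of pruning is familiar from practical radius algorithms, see~\cite{Cert}. The second kind may discard optimal vertices, but it always keeps a good one.
The key observation is that $\ell$ candidates, none of which discards another, force $G$ to have $2^\ell$ vertices.
This count was suggested by Dress's description of the dimension of injective hulls~\cite{Dress}.

\medskip
\noindent
The Helly gap is already unbounded on three-dimensional grids. Our second result covers nonpositive curvature in a much broader sense.
Following Takahashi~\cite{Tak}, a metric space $(Y,d_Y)$ is \emph{convex} if for all $y,z\in Y$ and $\theta\in[0,1]$ there is a point $w\in Y$ with
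\begin{equation}\label{eq:convex}
 d_Y(w,x)\le(1-\theta)\,d_Y(y,x)+\theta\, d_Y(z,x)\qquad\text{for all }x\in Y.
\end{equation}
Examples are CAT(0) spaces, Busemann spaces, injective spaces, and convex subsets of normed spaces.
We define the \emph{convexity gap} $\kappa(G)$ as the least integer $\kappa\ge1$ for which there are a compact convex space $Y$ and a map $\phi:V\to Y$ with two properties: $|d_Y(\phi u,\phi v)-d(u,v)|\le\kappa$ for all $u,v\in V$, and every point of $Y$ is within distance $\kappa$ of $\phi(V)$.
Taking the injective hull~\cite{Dress} for $Y$ shows that $\kappa(G)\le\alpha(G)+1$.
Moreover, $\ell_1$-products of convex spaces are convex, so $\kappa$ is subadditive under Cartesian products.
For instance, it is bounded on products of a bounded number of graphs of bounded hyperbolicity.

\begin{thml}\label{th:convex}
For every graph $G$ and profile $\pi$, one can compute in $\cO(m\log^{11}n)$ expected time a vertex of error $\cO(\kappa(G)\log^7 n)$.
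The algorithm is given neither $\kappa(G)$, nor $Y$, nor $\phi$.
\end{thml}

No bound on the dimension of $Y$ is assumed. The same counting idea shows that $Y$ satisfies an approximate Helly theorem, as if its dimension were $\log_2 n$.
We combine this with a diameter-reduction argument, modelled on the use of normal structure in fixed point theory~\cite{Kirk}.

\medskip
\noindent
Our third result removes the factor $\sqrt n$ from local search on all $p$-unimodal graphs.

\begin{thml}\label{th:unimodal}
Given $p$, a $p$-unimodal graph $G$ and a profile $\pi$, one can compute:
\begin{enumerate}
 \item\label{item:near} for any integer $2\le K\le n$, a vertex at distance $\cO(p^3\log_K n)$ from $C_\pi(G)$, in $\cO(p^2Km\log^4 n)$ expected time;
 \item\label{item:exact} a center, using $\cO(p^3\log^2 n)$ improvement steps and $\cO(p^3m\log^4 n)$ additional expected time.
\end{enumerate}
\end{thml}

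For fixed $p$ and $\varepsilon>0$, part~(\ref{item:near}) gives distance $\cO(\log n)$ in $\tO(m)$ time, and distance $\cO(1)$ in $\cO(mn^{\varepsilon})$ time.
It uses no improvement step. This matters, because under the Hitting Set Conjecture a single step needs essentially quadratic time on some $2$-unimodal graphs~\cite{Gp}.
Part~(\ref{item:exact}) shows that, for fixed $p$ and up to polylogarithmic factors, \textsc{Weighted Center} is no harder than one improvement step.
A step takes $\cO(\Delta^p m)$ time by brute force if the maximum degree is $\Delta$. It takes $\tO(m)$ time on Helly graphs~\cite{kHelly}, and on bipartite Helly and weakly bridged graphs~\cite{Gp}.
So the dependence on $\delta$ in the bounds of~\cite{Du26} for these three classes can be removed.

Our last result concerns the remaining relaxation. Table~\ref{tab:results} gives a summary.

\begin{thml}\label{th:number}
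Given $k\ge2$, and a graph of Helly number at most $k$ and maximum degree $\Delta$, the \textsc{Weighted Center} problem can be solved in $\cO(k^2\min\{\Delta,\sqrt m\}\,m\log^3 n)$ expected time.
\end{thml}

\begin{table}[!h]
 \centering\small
 \begin{tabular}{|c||c|c|c|}
 \hline
 Hypothesis & Prior works & \textbf{This work} & \textbf{Ref.}\\
 \hline\hline
 Helly gap $\alpha$ & approximate radius only~\cite{kHelly} & error $5\alpha+1$ in $\tO(m)$ & Theorem~\ref{th:gap}\\
 \hline
 Convexity gap $\kappa$ & -- & error $\tO(\kappa)$ in $\tO(m)$ & Theorem~\ref{th:convex}\\
 \hline
 $p$-unimodal & exact, $\tO(\sqrt n)$ steps~\cite{Gp} & exact, $\cO(p^3\log^2 n)$ steps & Theorem~\ref{th:unimodal}\\
 \hline
 Helly number $k$ & radius only~\cite{Cert} & exact in $\tO(k^2m^{3/2})$ & Theorem~\ref{th:number}\\
 \hline
 \end{tabular}
 \vspace{5pt}
 \caption{Finding a center without any bound on the hyperbolicity.}
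 \label{tab:results}
 \vspace{-5mm}
\end{table}

\noindent
\textbf{Organization of the paper.}
Sec.~\ref{prelim} contains the tools shared by our algorithms, all of which work on arbitrary graphs.
Theorems~\ref{th:gap} and~\ref{th:convex} are proved in Sec.~\ref{approx}, and Theorems~\ref{th:unimodal} and~\ref{th:number} in Sec.~\ref{exact}.
Open questions are collected in Sec.~\ref{perspectives}.

\section{Preliminaries}\label{prelim}

For an integer $\rho\ge0$, let $B_\rho(v)=\{x\in V: d(x,v)\le\rho\}$.
The balls $B_\rho(u)$ and $B_{\rho'}(v)$ intersect if and only if $d(u,v)\le\rho+\rho'$.
For $Z\subseteq V$, let $d(a,Z)=\min\{d(a,z):z\in Z\}$.
Arithmetic on weights, including rounding, takes constant time.

\medskip
\noindent
\textbf{Systems of balls.}
A \emph{system} is a map $f:V\to\{0,1,2,\dots\}$. Its \emph{balls} are the sets $B_{f(v)}(v)$, and $C(f)$ denotes their intersection.
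We call $f$ \emph{feasible} if $C(f)\neq\emptyset$, and \emph{pairwise feasible} if its balls pairwise intersect.
The \emph{excess} of a vertex $x$ is
\[
 e_f(x)=\max\big(\{0\}\cup\{d(x,v)-f(v):v\in V\}\big).
\]
It can be computed with one BFS.
To \emph{add} a ball $B_\rho(a)$ to $f$ means to replace $f(a)$ by $\min\{f(a),\rho\}$.

For a profile $\pi$ and $\tau\ge0$, let $f_\tau(v)=\min\{n,\lfloor\tau/\pi(v)\rfloor\}$, with $f_\tau(v)=n$ if $\pi(v)=0$.
Then $C(f_\tau)=\{x:r_\pi(x)\le\tau\}$.
We write $f^*$ for the system with $\tau=\rad_\pi(G)$.
Thus $C(f^*)=C_\pi(G)$, and the error of $x$ is $e_{f^*}(x)$.
If $\tau\le\rad_\pi(G)$, then $f_\tau\le f^*$, so the error of $x$ is at most $e_{f_\tau}(x)$.

A sequence $x_1,\dots,x_{sL}$ of vertices, with repetitions allowed, \emph{$(s,L)$-pierces} $f$ if every ball of $f$ misses fewer than $L$ of its terms.
In that case, any $s$ balls of $f$ contain a common term.

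\medskip
\noindent
\textbf{Reweighting.}
We construct piercing sequences with Clarkson's reweighting method~\cite{Clarkson}.
Random sampling was used for the value of the radius in~\cite{kHelly,Cert}, and we claim no novelty for the next three lemmas.
In all three, $s\ge1$ and $2\le K\le n$ are integers, and $L=2\lceil\log_K n\rceil$.
We take $K=2$ everywhere except in Theorem~\ref{th:unimodal}(\ref{item:near}).

\begin{mylemma}\label{lem:reweight}
Let $\mathcal S$ be a family of at most $n^2$ subsets of $V$.
Consider a procedure that, given a nonempty $W\subseteq V$, runs in $\cO(|W|m)$ time and either aborts or returns a member of $\mathcal S$ disjoint from $W$. Its answer may depend on earlier calls.
In $\cO(s^2Km\log^2 n)$ expected time, we can either make it abort, or select $sL$ of its answers so that each vertex is in fewer than $L$ of them.
\end{mylemma}
\begin{proof}
Let $\varepsilon=1/(3sK)$, and give mass $1$ to every vertex.
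Call a set \emph{heavy} if it carries more than an $\varepsilon$ fraction of the current total mass.
We repeatedly draw $\lceil\varepsilon^{-1}\ln(2n^2)\rceil$ independent vertices in proportion to their masses, and call the procedure on the resulting set $W$.
If the answer is not heavy, we select it and multiply the masses of its vertices by $K$.

A fixed heavy set is disjoint from $W$ with probability at most $1/(2n^2)$.
So each call aborts or has its answer selected with probability at least $1/2$, which gives the time bound.
A selection multiplies the total mass by at most $1+K\varepsilon\le e^{1/(3s)}$.
After $sL$ selections, the total mass is at most $ne^{L/3}<K^{L/2}2^{L/2}\le K^L$.
Hence no vertex had its mass multiplied $L$ times.
\end{proof}

\begin{mylemma}\label{lem:threshold}
Given a profile $\pi$, in $\cO(s^2Km\log^2 n)$ expected time we can compute a value $\tau\le\rad_\pi(G)$ and a sequence that $(s,L)$-pierces $f_\tau$.
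\end{mylemma}
\begin{proof}
Given $W$, run a BFS from each of its vertices, and find a vertex $x_W$ minimizing $\max\{\pi(v)d(x_W,v):v\in W\}$.
The minimum $\tau_W$ is at most $\rad_\pi(G)$.
Return the set $\{v:\pi(v)d(x_W,v)>\tau_W\}$.
For a fixed $x_W$, the possible answers are nested proper subsets of $V$, so there are at most $n^2$ possible answers in all.
Apply Lemma~\ref{lem:reweight}, and output the vertices $x_W$ and the largest $\tau_W$ of the selected calls.
\end{proof}

\begin{mylemma}\label{lem:probe}
Given a feasible system $f$ and a vertex $a$, in $\cO(s^2Km\log^2 n)$ expected time we can compute a set $Z$ and the integer $r=d(a,Z)$ such that:
\begin{enumerate}
 \item $Z$ is the intersection of some balls of $f$;
 \item some sequence of vertices of $B_r(a)$ $(s,L)$-pierces $f$.
\end{enumerate}
\end{mylemma}
\begin{proof}
Given $W$, compute the nonempty set $Z_W=\bigcap\{B_{f(v)}(v):v\in W\}$ and a vertex $x_W\in Z_W$ closest to $a$.
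Return $\{v:d(x_W,v)>f(v)\}$.
By Lemma~\ref{lem:reweight}, the vertices $x_W$ of the selected calls $(s,L)$-pierce $f$.
Let $Z$ be the set $Z_W$ of a selected call that maximizes $d(a,x_W)$.
\end{proof}

\medskip
\noindent
\textbf{Random elimination.}
An \emph{elimination process} maintains a set $X\subseteq V$ of candidates, and runs while $X\ne\emptyset$.
At the start of a round, each $a\in X$ is either \emph{final} or has a set of \emph{survivors} $X_a\subseteq X\setminus\{a\}$.
The process draws $a\in X$ uniformly at random. It stops if $a$ is final, and otherwise sets $X:=X_a$.
Only the survivors of the drawn vertex need to be computed.
A set $A$ of non-final candidates is \emph{stable} if $a'\in X_a$ for all distinct $a,a'\in A$.

\begin{mylemma}\label{lem:elim}
Let $\ell\ge1$. If in every round all stable sets have size at most $\ell$, then the process has more than $N$ rounds with probability at most $ne^{-N/(2\ell)}$.
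In particular, the expected number of rounds is $\cO(\ell\log n)$.
\end{mylemma}
\begin{proof}
Put $X_a=\emptyset$ for final $a$, so that the process ends exactly when $X$ becomes empty.
Join two distinct candidates $a,a'$ if $a'\notin X_a$ or $a\notin X_{a'}$.
This graph has independence number at most $\ell$. By Tur\'an's theorem, it has at least $|X|(|X|/\ell-1)/2$ edges.
Each vertex and each edge contributes at least one to $\sum_{a\in X}|X\setminus X_a|$, so this sum is at least $|X|^2/(2\ell)$.
Thus a round multiplies the expected size of $X$ by at most $1-1/(2\ell)$, and Markov's inequality concludes the proof.
\end{proof}

\section{Approximation algorithms}\label{approx}

\subsection{Using the Helly gap}\label{gap}
Theorem~\ref{th:gap} follows from an algorithmic form of the coarse Helly property.

\begin{mytheorem}\label{thm:pierce}
Given an integer $\alpha\ge\alpha(G)$ and a pairwise feasible system $f_0$, one can find a vertex $c$ with $e_{f_0}(c)\le5\alpha+1$.
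The running time is $\cO(m\log^2 n)$, in expectation and with high probability.
\end{mytheorem}
\begin{proof}
We run an elimination process, starting from $X=V$ and $f=f_0$. A round goes as follows.
\begin{enumerate}
 \item Draw $a\in X$, and compute $r=e_f(a)$. If $r\le5\alpha+1$, then $a$ is final and we output it.
 \item Otherwise, let $b$ be the first vertex, in some fixed order, with $d(a,b)=f(b)+r$. The survivors are
 \[
  X_a=X\cap B_{r+\alpha}(a)\cap B_{f(b)+\alpha}(b).
 \]
 \item Add the ball $B_r(a)$ to $f$.
\end{enumerate}
A round needs two BFS. We have $a\notin X_a$ because $r>\alpha$.

\medskip
\noindent
{\bf Correctness.}
Since $d(a,v)\le r+f(v)$ for all $v$, the system $f$ stays pairwise feasible.
Hence some vertex has excess at most $\alpha$ for the current $f$.
Every discarded vertex has excess more than $\alpha$ for the updated system, and excesses never decrease.
So we never run out of candidates.
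As $f\le f_0$, the output $c$ satisfies $e_{f_0}(c)\le e_f(c)\le5\alpha+1$.

\medskip
\noindent
{\bf Runtime analysis.}
By Lemma~\ref{lem:elim}, it suffices to prove the following.

\begin{myclaim}\label{claim:cube}
In every round, a stable set $\{a_1,\dots,a_\ell\}$ satisfies $2^\ell\le n$.
\end{myclaim}
Let $f$ be the system at the start of the round, and let $r_i,b_i$ be the values of $r,b$ for $a=a_i$.
Stability says that
\begin{equation}\label{eq:stable}
 d(a_j,a_i)\le r_i+\alpha\quad\text{and}\quad d(a_j,b_i)\le f(b_i)+\alpha\qquad\text{for all } i\ne j.
\end{equation}
Put $\rho_i=r_i-2\alpha-1$. From $r_i\ge5\alpha+2$ we get $2\rho_i\ge r_i+\alpha$ and $\rho_i\ge\alpha$.
For $I\subseteq\{1,\dots,\ell\}$, consider the balls
\[
 B_{\rho_i}(a_i)\ \text{ for } i\in I,\qquad B_{f(b_j)}(b_j)\ \text{ for } j\notin I.
\]
They pairwise intersect:
\begin{itemize}
 \item for distinct $i,j\in I$, \eqref{eq:stable} gives $d(a_i,a_j)\le\min\{2\rho_i,2\rho_j\}\le\rho_i+\rho_j$;
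 \item for $i\in I$ and $j\notin I$, \eqref{eq:stable} gives $d(a_i,b_j)\le\rho_i+f(b_j)$;
 \item for $i,j\notin I$, the two balls intersect because $f$ is pairwise feasible.
\end{itemize}
So some vertex $w_I$ lies in all these balls once their radii are increased by $\alpha$.
For $i\in I$, we have $d(w_I,a_i)\le r_i-\alpha-1$.
For $j\notin I$, we have $d(w_I,a_j)\ge d(a_j,b_j)-f(b_j)-\alpha=r_j-\alpha$.
Therefore $I=\{i:d(w_I,a_i)<r_i-\alpha\}$, and the $2^\ell$ vertices $w_I$ are distinct. $\diamond$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Lemma~\ref{lem:threshold} with $s=2$ gives $\tau\le\rad_\pi(G)$ such that $f_\tau$ is pairwise feasible.
If $\alpha$ is given, we apply Theorem~\ref{thm:pierce} to $f_\tau$.

Otherwise, we test a guess $\alpha$ by running the same process for $\Theta(\log^2 n)$ rounds. The test fails if no vertex has been output by then.
A successful test always returns a vertex of error at most $5\alpha+1$, and a test with $\alpha\ge\alpha(G)$ succeeds with high probability.
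The guess $n$ always succeeds.
By binary search, $\cO(\log n)$ tests yield a successful guess $\alpha$ such that $\alpha=0$ or the guess $\alpha-1$ failed.
With high probability, $\alpha\le\alpha(G)$.
\end{proof}

We can now make the comparison with~\cite{Du26} precise.
Let $2\delta$ be an integer. The graph $G$ is \emph{$\delta$-hyperbolic} if $d(u,v)+d(x,y)\le\max\{d(u,x)+d(v,y),d(u,y)+d(v,x)\}+2\delta$ for all vertices $u,v,x,y$.

\begin{myproposition}\label{prop:hyp}
Let $G$ be $\delta$-hyperbolic and $\pi\not\equiv0$. If $c$ has error at most $\eta$, then $C_\pi(G)\subseteq B_{\eta+4\delta+1}(c)$.
\end{myproposition}
\begin{proof}
Suppose that a center $z$ has $d(z,c)\ge\eta+4\delta+2$.
Let $w$ be the vertex at distance $2\delta+1$ from $z$ on a shortest $(z,c)$-path.
For every $v$, the four-point condition applied to $d(w,v)+d(z,c)$ gives $d(w,v)\le\max\{d(z,v),d(c,v)-\eta\}-1$.
Hence $\pi(v)d(w,v)<\rad_\pi(G)$ whenever $\pi(v)>0$, which is impossible.
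\end{proof}

With $\alpha=2\delta$, Theorem~\ref{th:gap} thus encloses all the centers in a ball of radius $14\delta+2$.

\subsection{Using convexity}\label{convex}
In this part we fix
\[
 q=\lceil\log_2(n+2)\rceil,\qquad L=2\lceil\log_2 n\rceil,\qquad T=qL.
\]
For an integer $\kappa\ge1$, we also put $\beta=3\kappa+2\kappa\lceil2q\ln n\rceil=\cO(\kappa\log^2 n)$.
The first lemma is an approximate Helly theorem. It also shows that the common vertex can be taken to be an approximate barycenter of the piercing sequence.

\begin{mylemma}\label{lem:convex-helly}
Let $\kappa\ge\kappa(G)$, and let $x_1,\dots,x_T$ $(q,L)$-pierce $f$.
Then there are a vertex $z$ and a probability vector $(\omega_1,\dots,\omega_T)$ such that
\[
 d(z,v)\le\min\Big\{f(v),\ \sum_{i}\omega_i\,d(x_i,v)\Big\}+\beta\qquad\text{for all }v\in V.
\]
\end{mylemma}
\begin{proof}
Take $Y$ and $\phi$ as in the definition of $\kappa(G)$.
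Let $H$ be the set of all $y\in Y$ for which some probability vector $\omega$ satisfies
\[
 d_Y(y,\phi v)\le\sum_i\omega_i\,d_Y(\phi x_i,\phi v)\qquad\text{for all }v\in V.
\]
The set $H$ is compact and contains every $\phi x_i$.
If the two points $y,z$ of~\eqref{eq:convex} are in $H$, then so is $w$.

For a nonempty $S\subseteq V$, let
\[
 g_S(y)=\max\{d_Y(y,\phi v)-f(v):v\in S\},\qquad \psi(S)=\min\{g_S(y):y\in H\}.
\]
Each $g_S$ is $1$-Lipschitz, and the point $w$ of~\eqref{eq:convex} satisfies $g_S(w)\le(1-\theta)g_S(y)+\theta g_S(z)$.
Since any $q$ balls of $f$ contain a common $x_i$, we have $\psi(S)\le\kappa$ whenever $|S|\le q$.

\begin{myclaim}\label{claim:drop}
If $S$ is partitioned into nonempty sets $S_1,\dots,S_q$, then $\psi(S\setminus S_i)\ge\psi(S)-2\kappa$ for some $i$.
\end{myclaim}
Suppose instead that $\lambda=\max_i\psi(S\setminus S_i)$ is less than $\psi(S)-2\kappa$.
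For each $i$, choose $y_i\in H$ with $g_{S_j}(y_i)\le\lambda$ for all $j\ne i$.
For a nonempty $I\subseteq\{1,\dots,q\}$, let
\[
 H_I=\{y\in H: g_{S_j}(y)\le\lambda\text{ for all }j\notin I\}.
\]
This set is compact, and it contains $y_i$ for every $i\in I$.
Let $w_I$ minimize $g_S$ on $H_I$, and put $M=g_S(w_I)$. Then $M\ge\psi(S)>\lambda+2\kappa$.

We show that $g_{S_i}(w_I)=M$ for every $i\in I$.
If $g_{S_i}(w_I)<M$, apply~\eqref{eq:convex} to $w_I$ and $y_i$ with a small $\theta>0$.
The resulting point $w$ lies in $H_I$, and it has $g_{S_i}(w)<M$ because $\theta$ is small.
For $j\ne i$, it has $g_{S_j}(w)\le(1-\theta)M+\theta\lambda<M$.
So $g_S(w)<M$, against the choice of $w_I$.

Thus $g_{S_i}(w_I)>\lambda+2\kappa$ for $i\in I$, while $g_{S_i}(w_I)\le\lambda$ for $i\notin I$.
The $2^q-1>n$ points $w_I$ are therefore at pairwise distances more than $2\kappa$.
This is impossible, since $n$ balls of radius $\kappa$ cover $Y$. $\diamond$

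\smallskip
\noindent
Start from $S=V$. While $|S|>q$, split $S$ into $q$ parts as evenly as possible, and remove the part given by Claim~\ref{claim:drop}.
Each removal deletes at least $\lfloor|S|/q\rfloor\ge|S|/(2q)$ vertices, so there are at most $\lceil2q\ln n\rceil$ removals.
Hence $\psi(V)\le\kappa+2\kappa\lceil2q\ln n\rceil=\beta-2\kappa$.

Let $y\in H$ attain $\psi(V)$, with vector $\omega$, and let $z$ be a vertex with $d_Y(y,\phi z)\le\kappa$.
For every $v$, we have $d(z,v)\le d_Y(y,\phi v)+2\kappa$.
The right-hand side is at most $f(v)+\beta$, and also at most $\sum_i\omega_i d(x_i,v)+3\kappa$.
\end{proof}

The algorithm does not know $\omega$. It only needs to guess an index $i$ with $\omega_i\ge1/T$, and this is enough to bring the piercing vertices closer together.
The \emph{diameter} of a sequence is the largest distance between two of its terms.

\begin{mylemma}\label{lem:shrink}
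Given $\kappa\ge1$, a system $f$, and a sequence $x_1,\dots,x_T$ of diameter $D$ that $(q,L)$-pierces $f$, in $\cO(m\log^6 n)$ expected time we can do one of the following:
\begin{enumerate}
 \item correctly assert that $\kappa<\kappa(G)$;
 \item compute a system $f'\le f+\beta$, and a sequence of diameter at most $(1-T^{-2})D+2\beta$ that $(q,L)$-pierces $f'$.
\end{enumerate}
\end{mylemma}
\begin{proof}
Run a BFS from every $x_j$. For $1\le i\le T$, define the system
\[
 f^{i}(v)=\min\Big\{f(v),\ \Big\lfloor \tfrac1T\, d(x_i,v)+\big(1-\tfrac1T\big)\max_j d(x_j,v)\Big\rfloor\Big\}+\beta .
\]
If $\kappa\ge\kappa(G)$, then some $f^i$ is feasible. Indeed, take $z$ and $\omega$ from Lemma~\ref{lem:convex-helly}. Then $z\in C(f^i)$ for any $i$ with $\omega_i\ge1/T$.

For each $i$, we apply Lemma~\ref{lem:reweight} with $s=q$ to the following procedure.
It maintains a set $U$, initially the intersection of the balls of $f^i$ centered at $x_1,\dots,x_T$.
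Given $W$, it picks a vertex $x'\in U$ that lies in all the balls of $f^i$ centered in $W$, and aborts if there is none.
It then replaces $U$ by $U\cap B_{f^i(x')}(x')$, and returns $\{v:d(x',v)>f^i(v)\}$.

We always have $C(f^i)\subseteq U$, so the run for a feasible $f^i$ does not abort.
If all $T$ runs abort, we assert that $\kappa<\kappa(G)$.
Otherwise, we take a run $i$ that does not abort. We output $f'=f^i$ and the vertices picked in the selected calls, which $(q,L)$-pierce $f'$.

It remains to bound their diameter. Let $x'$ be picked before $x''$.
By the initial choice of $U$, we have $d(x',x_i)\le f^i(x_i)\le(1-1/T)D+\beta$, and $d(x',x_j)\le f^i(x_j)\le D+\beta$ for all $j$.
Therefore
\[
 d(x'',x')\le f^i(x')\le\tfrac1T\Big(\big(1-\tfrac1T\big)D+\beta\Big)+\big(1-\tfrac1T\big)(D+\beta)+\beta=(1-T^{-2})D+2\beta .
\]
The expected time is $\cO(Tq^2m\log^2 n)=\cO(m\log^6 n)$.
\end{proof}

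\begin{proof}[Proof of Theorem~\ref{th:convex}]
Lemma~\ref{lem:threshold} with $s=q$ gives $\tau\le\rad_\pi(G)$ and a sequence that $(q,L)$-pierces $f_\tau$.
Starting from these and from $\kappa=1$, we apply Lemma~\ref{lem:shrink} repeatedly.
On the first outcome we double $\kappa$. On the second we continue with the new system and sequence.
We stop after the second outcome has occurred $N=\lceil T^2\ln n\rceil$ times.

We always have $\kappa<2\kappa(G)\le2n$. So there are $N+\cO(\log n)=\cO(\log^5 n)$ applications, which gives the time bound.
Let $\beta$ correspond to the last value of $\kappa$.
The last system satisfies $f\le f_\tau+N\beta$, and the last sequence has diameter
\[
 D\le n(1-T^{-2})^N+2\beta T^2\le1+2\beta T^2 .
\]
We output any term $c$ of this sequence.
Every ball of $f$ contains some term, so $e_f(c)\le D$.
Hence the error of $c$ is at most $D+N\beta=\cO(\kappa(G)\log^7 n)$.
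\end{proof}

\section{Exact algorithms}\label{exact}

\subsection{Graphs with unimodal radius functions}\label{unimodal}
In this part, $G$ is $p$-unimodal.
We first restate unimodality in terms of balls; compare the recognition algorithm in~\cite{Gp}.

\begin{mylemma}\label{lem:step}
Let $f$ be a system and $u\notin C(f)$. With one BFS and one improvement step, we either correctly assert that $f$ is infeasible, or find $w\in B_p(u)$ such that
\[
 d(w,v)\le\max\{d(u,v)-1,f(v)\}\qquad\text{for all }v\in V.
\]
\end{mylemma}
\begin{proof}
Consider the profile $\pi'(v)=1/\max\{d(u,v),f(v)+1\}$.
A vertex $w$ satisfies the displayed inequalities if and only if $r_{\pi'}(w)<1$.
Since $u\notin C(f)$, we have $r_{\pi'}(u)=1$.
Apply an improvement step to $\pi'$ and $u$.
If it finds no vertex, then $u$ is a center for $\pi'$. In that case $C(f)=\emptyset$, because every $z\in C(f)$ has $r_{\pi'}(z)<1$.
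\end{proof}

Let $u,z$ be vertices and $t\ge0$ an integer. Apply Lemma~\ref{lem:step} $t$ times to the feasible system $d(z,\cdot)$, starting from $u$ and stopping early if we reach $z$. We obtain a vertex $w$ with
\begin{equation}\label{eq:move}
 d(u,w)\le pt\qquad\text{and}\qquad d(w,v)\le\max\{d(u,v)-t,\,d(z,v)\}\quad\text{for all }v\in V.
\end{equation}
We say that $w$ results from \emph{$t$ moves from $u$ towards $z$}.
Every ball that contains $u$ and $z$ also contains $w$.
Moves are used only in the analysis, through the next lemma.

\begin{mylemma}\label{lem:geometry}
The following statements hold.
\begin{enumerate}
 \item\label{item:hoffman} If $f$ is feasible, then $d(u,C(f))\le p\,e_f(u)$ for every vertex $u$.
 \item\label{item:helly} If $x_1,\dots,x_{(p+1)L}$ $(p+1,L)$-pierce $f$, then some vertex $y$ with $e_f(y)\le pL$ lies in every ball that contains all the $x_j$.
 \item\label{item:normal} Let $a_1,\dots,a_\ell$ be vertices, with $\ell\ge1$. Let $t\ge0$ and $R_1,\dots,R_\ell\ge(p+1)t$ be integers such that $d(a_i,a_j)\le R_i$ for all $i,j$. Then some vertex $w$ satisfies $d(w,a_i)\le R_i-t$ for all $i$, and lies in every ball that contains all the $a_i$.
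\end{enumerate}
\end{mylemma}
\begin{proof}
For (\ref{item:hoffman}), make $e_f(u)$ moves from $u$ towards any $z\in C(f)$. By~\eqref{eq:move}, the result is in $C(f)$.

For (\ref{item:helly}), start at $y=x_1$. A \emph{pass} makes one move towards each of $x_1,\dots,x_{(p+1)L}$ in turn.
The current vertex $y$ never leaves a ball that contains all the $x_j$.
Fix $v$, and follow the quantity $\xi=\max\{0,d(y,v)-f(v)\}$ during a pass.
A move towards a vertex of $B_{f(v)}(v)$ takes $\xi$ to at most $\max\{0,\xi-1\}$.
There are $b<L$ other moves, and each increases $\xi$ by at most $p$.
If $\xi$ vanishes at some time during the pass, then it ends at no more than $pb\le pL$.
Otherwise, it decreases by at least $(p+1)L-b-pb\ge1$.
So a pass takes $\xi$ to at most $\max\{pL,\xi-1\}$.
After $n$ passes, $\xi\le pL$ for every $v$.

For (\ref{item:normal}), let $w_1=a_1$. For $j\ge2$, let $w_j$ result from $t$ moves from $a_j$ towards $w_{j-1}$.
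We show by induction that $d(w_j,a_i)\le R_i-t$ for all $i\le j$.
We have $d(w_j,a_j)\le pt\le R_j-t$.
For $i<j$, \eqref{eq:move} gives $d(w_j,a_i)\le\max\{d(a_j,a_i)-t,\,d(w_{j-1},a_i)\}\le R_i-t$.
Every ball that contains all the $a_i$ contains all the $w_j$, so we can take $w=w_\ell$.
\end{proof}

We now follow the proof of Theorem~\ref{thm:pierce}. Lemma~\ref{lem:probe} replaces the search for the most violated ball.

\begin{proof}[Proof of Theorem~\ref{th:unimodal}(\ref{item:near})]
Let $s=p+1$, $L=2\lceil\log_K n\rceil$ and $t=p^2L+1$.
Compute $\tau\le\rad_\pi(G)$ with Lemma~\ref{lem:threshold}.
By Lemma~\ref{lem:geometry}(\ref{item:helly}), the system $f_\tau+pL$ is feasible.
We run an elimination process, starting from $X=V$ and $f=f_\tau+pL$.
\begin{enumerate}
 \item Draw $a\in X$. Apply Lemma~\ref{lem:probe} to $f$ and $a$ to obtain $Z$ and $r$, and put $R=r+t-1$.
 \item If $R<(p+1)t$, then $a$ is final and we output it.
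 \item Otherwise, the survivors are $X_a=X\cap Z\cap B_R(a)$, and we add $B_R(a)$ to $f$.
\end{enumerate}
In the last case $d(a,Z)=r>0$, so $a\notin X_a$.
We regard the random bits used by Lemma~\ref{lem:probe} as fixed before $a$ is drawn. Then $Z$, $r$ and $R$ are defined for all candidates at the start of the round, as Lemma~\ref{lem:elim} requires.

\medskip
\noindent
{\bf Correctness.}
We check that $\emptyset\ne C(f)\subseteq X$ holds throughout.
By Lemmas~\ref{lem:probe} and~\ref{lem:geometry}(\ref{item:helly}), the ball $B_r(a)$ contains a vertex of excess at most $pL$.
By Lemma~\ref{lem:geometry}(\ref{item:hoffman}), it follows that $d(a,C(f))\le r+p^2L=R$.
So $f$ stays feasible when $B_R(a)$ is added. Since $C(f)\subseteq Z$, the new set $C(f)$ is contained in $X_a$.

The output is at distance less than $(p+1)t$ from $C(f)$.
As $f\le f^*+pL$, Lemma~\ref{lem:geometry}(\ref{item:hoffman}) applied to $f^*$ shows that every vertex of $C(f)$ is within distance $p^2L$ of $C_\pi(G)$.
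So the output is within distance $(p+2)t=\cO(p^3\log_K n)$ of $C_\pi(G)$.

\medskip
\noindent
{\bf Runtime analysis.}
Whatever the past, a round takes $\cO(p^2Km\log^2 n)$ expected time.
By Lemma~\ref{lem:elim} and the next claim, the expected number of rounds is $\cO(\log^2 n)$.

\begin{myclaim}
In every round, a stable set $\{a_1,\dots,a_\ell\}$ satisfies $2^\ell-1\le n$.
\end{myclaim}
Let $Z_i,r_i,R_i$ correspond to $a_i$, so that $R_i\ge(p+1)t$.
For $i\neq j$, stability gives $d(a_i,a_j)\le R_i$ and $a_j\in Z_i$.
For a nonempty $I\subseteq\{1,\dots,\ell\}$, let $w_I$ be given by Lemma~\ref{lem:geometry}(\ref{item:normal}) for the vertices $a_i$, $i\in I$.
For $i\in I$, we have $d(w_I,a_i)\le R_i-t=r_i-1$.
For $j\notin I$, the set $Z_j$ is an intersection of balls, and it contains $a_i$ for all $i\in I$. Hence $w_I\in Z_j$, and $d(w_I,a_j)\ge r_j$.
Therefore $I=\{i:d(w_I,a_i)<r_i\}$, and the vertices $w_I$ are distinct. $\diamond$
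\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unimodal}(\ref{item:exact})]
Part~(\ref{item:near}) with $K=2$ gives a vertex $c$ and a bound $D=\cO(p^3\log n)$ such that $d(c,C_\pi(G))\le D$.
As in~\cite{Du26}, we reduce the problem to its decision version.
The radius is one of the $\cO(nD)$ values $j\,\pi(v)$, where $v\in V$ and $j$ is an integer with $0\le j<n$ and $|j-d(c,v)|\le D$.
We sort these values, and use binary search to find the least one, $\tau$, for which $f_\tau$ is feasible.

A value $\tau$ is tested as follows.
If $f_\tau$ is feasible, then $C_\pi(G)\subseteq C(f_\tau)$, and so $e_{f_\tau}(c)\le D$. Thus we reject $\tau$ if $e_{f_\tau}(c)>D$.
Otherwise, we apply Lemma~\ref{lem:step} repeatedly to $f_\tau$, starting from $c$.
Each application proves infeasibility or lowers the excess by at least one.
After at most $D$ applications, we have rejected $\tau$ or found a vertex of $C(f_\tau)$.

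The vertex found for the least feasible value is a center. In total, we use $\cO(D\log n)$ improvement steps and BFS.
\end{proof}

\subsection{Graphs of bounded Helly number}\label{number}
Here Lemma~\ref{lem:probe} computes the distance to $C(f)$ exactly.
We use it to narrow down the candidates, in the spirit of binary search in graphs~\cite{EKS}.

\begin{proof}[Proof of Theorem~\ref{th:number}]
Take $s=k$. Any $k$ balls of a $(k,L)$-pierced system have a common vertex, so such a system is feasible.
Hence Lemma~\ref{lem:threshold} returns $\tau=\rad_\pi(G)$.
Similarly, Lemma~\ref{lem:probe} returns $r=d(a,C(f))$. Indeed, $C(f)\subseteq Z$ gives $r\le d(a,C(f))$, and $f$ is still $(k,L)$-pierced after $B_r(a)$ is added.

Start from $f=f^*$ and $X=V$.
To \emph{pin} a vertex $u$, we compute $r=d(u,C(f))$, add $B_r(u)$ to $f$, and keep in $X$ only the vertices at distance exactly $r$ from $u$.
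This takes $\cO(k^2m\log^2 n)$ expected time, and it preserves $\emptyset\ne C(f)\subseteq X\cap C_\pi(G)$.

Let $h=\min\{\Delta,\lceil\sqrt{2m}\,\rceil\}$. At most $h$ vertices have degree more than $h$, and we first pin all of them.
Then we repeat the following round.
\begin{enumerate}
 \item Take any $a\in X$. If $a\in C(f)$, output it. Otherwise, find $b$ with $d(a,b)>f(b)$.
 \item Draw an odd number $\Theta(\log n)$ of independent uniform vertices of $X$, and run a BFS from each. For $v\in V$, let $\mu(v)$ be the median of their distances to $v$.
 \item If $f(b)<\mu(b)$, pin $b$. Otherwise, $b$ belongs to $U=\{u:\mu(u)<d(a,u)\}$. In this case, choose $w\in U$ minimizing $\mu$, and pin $w$ and all its neighbors.
\end{enumerate}
A vertex $u$ pinned earlier is at the same distance from all of $X$, so $\mu(u)=d(a,u)$ and $u\notin U$.
Hence $w$ has degree at most $h$, and a round pins at most $h+1$ vertices.

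Call the sample \emph{good} if, for every $v$, each of the sets $\{x\in X:d(x,v)<\mu(v)\}$ and $\{x\in X:d(x,v)>\mu(v)\}$ has size at most $2|X|/3$.
There are $\cO(n^2)$ sets of the form $\{x\in X:d(x,v)<j\}$ or $\{x\in X:d(x,v)>j\}$.
By Hoeffding's inequality, with probability at least $1/2$, each of them that has size more than $2|X|/3$ contains a majority of the sample.
In that event the sample is good.

\begin{myclaim}
After a round with a good sample, $X$ is a singleton or has lost at least a third of its vertices.
\end{myclaim}
If $f(b)<\mu(b)$, then every remaining candidate $x$ has $d(x,b)\le f(b)<\mu(b)$, and we are done.

Otherwise, every neighbor $w'$ of $w$ has $\mu(w')\ge\mu(w)$.
Indeed, if $\mu(w')\le\mu(w)-1$, then $\mu(w')<d(a,w)-1\le d(a,w')$. So $w'\in U$, against the choice of $w$.
Let $z$ be a remaining candidate. All the remaining candidates have the same distances as $z$ to $w$ and to its neighbors.
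If $z=w$, then $X=\{w\}$.
If $d(z,w)>\mu(w)$, we are done because the sample is good.
In the last case, the neighbor $w'$ of $w$ on a shortest $(w,z)$-path has $d(z,w')<\mu(w)\le\mu(w')$, and we are done for the same reason. $\diamond$

\smallskip
\noindent
When $X$ is a singleton, it equals $C(f)$ and the algorithm stops.
So the expected number of rounds is $\cO(\log n)$, and the expected number of pins is $\cO(h\log n)$.
\end{proof}

\section{Perspectives}\label{perspectives}

Almost central vertices can be found in near-linear time under several forms of nonpositive curvature.
The algorithms of Theorems~\ref{th:gap}, \ref{th:convex} and~\ref{th:unimodal}(\ref{item:near}) access the graph only through BFS.
In each analysis, the curvature hypothesis turns $\ell$ independent ob\-sta\-cles into about $2^\ell$ distinct vertices, so that $\log n$ plays the role of a dimension.

We did not optimize the exponents in Theorem~\ref{th:convex}, and we do not know whether error $\cO(\kappa(G))$ is achievable in near-linear time.
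It would also be interesting to replace the space $Y$ by an intrinsic condition, namely that~\eqref{eq:convex} holds in $G$ up to an additive constant.

Finally, we leave open whether our algorithms can be derandomized, and whether \emph{all} the eccentricities can be approximated within $\cO(\alpha(G)+1)$ in near-linear time, as they can within $\cO(\delta)$ on $\delta$-hyperbolic graphs~\cite{JGAA}.

\end{document}
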